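# Identifying Causal Effects With One Proxy and an Unknown Error Mechanism

Claude

*Autonomous unpublished manuscript*

## Summary

An unmeasured confounder can be adjusted for nonparametrically with two conditionally independent proxies, or with one proxy whose error mechanism is known. We prove that one proxy with an unknown error mechanism identifies the entire interventional distribution of a continuous outcome under rank similarity, the restriction on effect modification used in instrumental variable quantile regression. No instrument is needed, the treatment may be binary, and the proxy may influence the treatment.

For a categorical confounder we obtain an explicit formula, whose plug-in estimator converges at the parametric rate. For a continuous confounder, identification holds over a nonparametric class of ordinary smooth, possibly nonclassical, error mechanisms, although it fails in the normal model. In the categorical case we also find how far rank similarity can be relaxed. For almost every outcome distribution it suffices that each category shares its effect with one other category, whereas leaving one category unrestricted destroys identification.

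*Some key words:* Confounder; Identification; Measurement error; Proxy; Rank similarity.

## 1. Introduction

A confounder is often recorded only once and with error, as when a self-report stands in for smoking or a test score for ability. Adjusting for such a proxy leaves residual bias (Greenland, 1980; Ogburn & VanderWeele, 2013). The bias can be removed if the error mechanism is known (Kuroki & Pearl, 2014; Vollmer et al., 2026). Miao et al. (2018) showed that a second, conditionally independent proxy suffices even when the mechanism cannot be recovered, and their result underlies proximal causal inference (Deaner, 2018; Cui et al., 2024). With a single proxy they could test for an effect but could not determine its size.

Let $X$, $Y$, $U$ and $Z$ be the treatment, outcome, confounder and proxy. Keeping the labels of Miao et al. (2018), we consider the models

$$\text{(a)}\quad Z\perp\!\!\!\perp (X,Y)\mid U,\qquad\qquad \text{(b)}\quad Z\perp\!\!\!\perp Y\mid (U,X).$$

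Model (a) describes a nondifferential proxy. It is a special case of (b), in which treatment may depend on the recorded value. Writing $F$ for a distribution function, our target is

$$F_x(y)=\mathrm{pr}\{Y\le y\mid \mathrm{do}(x)\}=\int F(y\mid u,x)\,dF(u).$$

Neither model identifies $F_x$, even with a rank or completeness condition, because the data can always be explained by setting $U=Z$. Some further restriction is unavoidable.

Several have been proposed. Tchetgen Tchetgen (2014) and Park et al. (2024) assume that the proxy is independent of treatment given the untreated potential outcome. Xu & Gretton (2025) take the outcome to be a deterministic function of $(X,U)$. Kivva et al. (2023) and Tramontano et al. (2024) use linear non-Gaussian models. Results on measurement error without side information rely on additive noise in the outcome or measurement equation, subject to independence or moment restrictions (Chen et al., 2009; Schennach & Hu, 2013; Ben-Moshe et al., 2017).

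We assume no form for the dependence of the outcome on the confounder. Instead we restrict effect modification, through the rank similarity condition of Chernozhukov & Hansen (2005):

(i) each $F_x$ is continuous, and $F(y\mid u,x)=C\{F_x(y)\mid u\}$ for all $(y,u,x)$, where the $C(\cdot\mid u)$ are distribution functions on $[0,1]$ that do not depend on $x$.

Thus the distribution of population rank within a stratum of $U$ is the same whichever treatment everyone receives. Condition (i) holds if $Y=q(X,\varepsilon)$, where $q$ is continuous and strictly increasing in $\varepsilon$, and $\varepsilon$ is a continuous variable independent of $X$ given $U$. Both $q$ and the law of $\varepsilon$ given $U$ are otherwise arbitrary.

We shall use the rank variable $V=F_X(Y)$. For $0<t<1$, the set $\{y:F_x(y)\le t\}$ is a half-line at whose endpoint $F_x=t$, so (i) gives

$$\mathrm{pr}(V\le t\mid u,x)=C(t\mid u),\qquad \mathrm{pr}(V\le t)=E\{C(t\mid U)\}=t.\tag{1}$$

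Rank similarity is usually combined with an instrument (Chernozhukov & Hansen, 2005; Vuong & Xu, 2017). Bruneel-Zupanc & Beyhum (2024) use a proxy, but also need a second, conditionally exogenous variable. Carroll et al. (2010) identify a nonclassical error mechanism from two samples that share the law of the outcome given the latent variable. With the treatment arms as samples, that is the case of no effect.

We show that the proxy alone suffices. Section 2 treats a categorical confounder and weakens (i), Section 3 treats a continuous confounder, and Section 4 concerns estimation and testing. Theorem 1 is derived in the text, and the other proofs are in the Appendix.

## 2. Identification for a categorical confounder

Suppose that $U$ has $k$ categories, each of positive probability, and that $Z$ is categorical. The treatment may be of any type. Let $P(U\mid Z,x)$ be the matrix with $(u,z)$ entry $\mathrm{pr}(u\mid z,x)$. Let $F(y\mid Z,x)$ and $C(t\mid U)$ be the row vectors with entries $F(y\mid z,x)$ and $C(t\mid u)$. We keep only the part of the rank condition of Miao et al. (2018) that concerns $Z$:

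(ii) $P(U\mid Z,x)$ has rank $k$ for all $x$.

Model (b) and condition (i) give

$$F(y\mid Z,x)=C\{F_x(y)\mid U\}\,P(U\mid Z,x).$$

The two factors cannot be separated. However, let $\mathcal F_x$ be the linear span of the observed functions $F(\cdot\mid z,x)$, and let $\mathcal C$ be the span of the functions $C(\cdot\mid u)$. By (ii),

$$\mathcal F_x=\{h\circ F_x: h\in\mathcal C\}.\tag{2}$$

The error mechanism and the treatment assignment have both disappeared from (2). Every arm shows the same space $\mathcal C$, on its own outcome scale.

To align the scales, we extract an increasing function from $\mathcal F_x$ without choosing a basis. Let $h$ be uniformly distributed on the finite-dimensional convex body $\{h\in\mathcal F_x:\sup|h|\le1\}$, and define

$$G_x(y)=E\Big\{\sup_{y'\le y}h(y')\Big\}.\tag{3}$$

This function depends only on the observed distribution. Define $G$ on $[0,1]$ in the same way from $\mathcal C$.

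By (1), each $C(\cdot\mid u)$ is continuous and vanishes at zero. Since $F_x$ takes every value in $(0,1)$, the map $h\mapsto h\circ F_x$ is a linear isometry from $\mathcal C$ onto $\mathcal F_x$. It therefore preserves the uniform distribution on the unit ball. It also commutes with taking the running supremum. Hence

$$G_x=G\circ F_x .$$

The function $G$ is continuous, by dominated convergence. It is also strictly increasing. Indeed, the combinations $\sum_u c_uC(\cdot\mid u)$ with all $c_u>0$ and $\sum_u c_u<1$ form an open subset of the unit ball of $\mathcal C$. Each of them is strictly increasing by (1), and the running supremum of any other element is nondecreasing.

It follows that $G_X(Y)\le G_x(y)$ if and only if $V\le F_x(y)$. As $V$ is uniform, we have proved the following.

**Theorem 1.** *Under model (b) and conditions (i)–(ii), for all $x$ and $y$,*

$$\mathrm{pr}\{Y\le y\mid \mathrm{do}(x)\}=\mathrm{pr}\{G_X(Y)\le G_x(y)\}.\tag{4}$$

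Formula (4) requires knowledge of neither $k$ nor the error mechanism. That mixtures reveal the span of their components is familiar (Henry et al., 2014). Matching quantiles across arms follows Vuong & Xu (2017), who use the compliers of an instrument. Here $G_x$ plays the role of the complier distribution, and its construction is in the spirit of Lewis's (1978) canonical density for a finite-dimensional function space.

The binary case shows why no second proxy is needed. Within each arm, the contrast between the two levels of $Z$ is a multiple of the contrast between the two levels of $U$. Misclassification and confounding alter the multiple but leave the shape intact. For example, let $X$, $Z$ and $U$ be binary and $Y=\beta X+\varepsilon$, where $\varepsilon\perp\!\!\!\perp(X,Z)\mid U$ has finite variance and a mean that depends on $U$. The multiples then cancel in

$$\beta=\frac{\mathrm{cov}(Y^2,Z\mid X=1)}{2\,\mathrm{cov}(Y,Z\mid X=1)}-\frac{\mathrm{cov}(Y^2,Z\mid X=0)}{2\,\mathrm{cov}(Y,Z\mid X=0)}.$$

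In model (a), Theorem 1 can also recover the error mechanism, because it makes $V$ observable. Suppose that $Z$ has $k$ categories and the $C(\cdot\mid u)$ are linearly independent. Choose $t_1,\dots,t_k$ so that the matrix $M_x$ with entries $\mathrm{pr}(Z=z,V\le t_j\mid x)$ is invertible. Then

$$M_{x'}M_x^{-1}=P(Z\mid U)\,\mathrm{diag}\{\mathrm{pr}(u\mid x')/\mathrm{pr}(u\mid x)\}\,P(Z\mid U)^{-1}.$$

If the ratios are distinct, the eigenvectors determine the error matrix $P(Z\mid U)$ up to labelling, as in Kuroki & Pearl (2014). Matrix adjustment then identifies the effect on any other outcome obeying (a). That outcome may be discrete and need not satisfy rank similarity.

We next ask how much of (i) is needed. Let $X\in\{0,1\}$ and $Y\in[0,1]$. For the rest of this section, consider models satisfying (b) and (ii) in which every $F(\cdot\mid u,x)$ has a continuous positive density on $[0,1]$. The effect in stratum $u$ is described by the increasing map $T_u$ defined by

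$$F\{T_u(y)\mid u,1\}=F(y\mid u,0).$$

Condition (i) says that all the $T_u$ coincide. We replace it by

(iii) for every $u$ there is a $u'$ with $T_{u'}=T_u$ and $F(\cdot\mid u',0)\ne F(\cdot\mid u,0)$.

For example, (iii) holds if $U=(U_1,U_2)$, where $U_1$ modifies the effect arbitrarily and $U_2$ predicts the outcome at each level of $U_1$ without modifying the effect. The analyst need not know which categories are paired.

**Theorem 2.** *(A) Take any model in which each map $T_u$ is shared by at least two categories. Keep these maps and the law of $(U,Z,X)$ fixed, and add $y(1-y)p_u(y)$ to $F(y\mid u,0)$, where $p_u$ is a polynomial of degree at most $8k+1$. For Lebesgue almost every sufficiently small vector of coefficients, the resulting model satisfies (iii) and its effect is identified: every model satisfying (iii) with the same observed law, whatever its number of categories, has the same $F_0$ and $F_1$.*

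*(B) Take any model with categories $j$ and $l$ such that $F(\cdot\mid j,1)\neq F(\cdot\mid l,1)$. There is a model with the same observed law, the same $T_u$ for all $u\neq j$, and a different $F_1$.*

Thus, in model (b), a restriction that equates effects within groups of categories gives generic identification exactly when no category is left on its own, provided $k\ge2$.

## 3. Identification for a continuous confounder

When $U$ is continuous, the space $\mathcal F_x$ is typically infinite-dimensional and (3) is unavailable. Replacing (ii) by completeness is not enough, as a version of Reiersøl's (1950) example shows.

*Example 1.* Let $X$ be binary, $U=X+e_1$, $Z=U+e_2$ and $Y=U+e_3$, where the $e_j$ are standard normal and independent of each other and of $X$. The first equation specifies the law of $U$ given $X$, and $U$ is the confounder, so the treatment has no effect. Yet $Y\mid(Z,X)\sim N\{(Z+X)/2,\,3/2\}$, and taking $Z$ as the confounder gives an additive effect of $1/2$. Both models satisfy (a), (i) and completeness.

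We therefore need a condition on how the arms can be reweighted into each other. Fix a $\sigma$-finite measure $\mu$ such that the densities $f(z\mid x)$ lie in the complex Hilbert space $L^2(\mu)$. For bounded $g$, put

$$B_xg(z)=E\{g(U)\mid z,x\}\,f(z\mid x).$$

We assume that, for all $x$ and $x'$,

(iv) there is a bounded invertible operator $R$ on $L^2(\mu)$ with $RB_xg=B_{x'}g$ for all bounded $g$, and $R=\rho+K$, where $K$ is compact and $\rho$ is multiplication by a function with values in a compact subset of $(0,\infty)$.

Without measurement error, $R$ is multiplication by the weight $f(z\mid x')/f(z\mid x)$. Condition (iv) asks that measurement error change such weighting only by a compact correction. The operator is an analogue of the treatment bridge function of Deaner (2018) and Cui et al. (2024), and neither $\rho$ nor $K$ is assumed known. For categorical variables, (ii) implies (iv).

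**Theorem 3.** *Under model (b) and conditions (i) and (iv), $F_x$ is identified for every $x$. That is, two such models with the same law of $X$ and the same laws of $(Z,Y)$ given $X=x$ have the same $F_x$, even if their confounders take values in different spaces.*

The proof uses positivity of probabilities. If two models disagreed, $R^{-1}\tilde R$ would shift a doubly infinite sequence of nonnegative functions with finite total mass. It would then have a whole arc of eigenvalues on the unit circle, which (iv) forbids.

Proposition 1 in the Appendix derives (iv) from conditions (v)–(vii) on the conditional characteristic function of $Z-U$. These ask for ordinary smooth errors, in the sense of polynomial decay (Fan, 1991), together with smoothness in $u$, overlap and completeness. The following example satisfies them.

*Example 2.* Let $X$ have finitely many levels, and let $U$ be a bounded scalar with a square-integrable density. Suppose that

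$$f(z,x\mid u)=\exp(-|z-u|)\,\psi(z,x,u),$$

where $\psi$ is any positive bounded function whose derivatives in $(z,u)$ of every order are bounded. The error may depend on $U$, and treatment may depend on both $U$ and $Z$. Applying $1-\partial^2/\partial z^2$ gives a point mass $2\psi(u,x,u)$ at $z=u$ plus an integrable function. By the Riemann–Lebesgue lemma, (v)–(vi) hold with $\omega(s)=(1+s^2)^{-1}$. Under (i) and the completeness condition (vii), the effect is identified.

Conditions (v)–(vi) also hold in model (a) if $U$ is bounded, $\mathrm{pr}(x\mid u)$ and $\sigma(u)$ are smooth and positive, and $Z=U+\sigma(U)\eta$ with independent Laplace or gamma noise $\eta$. For gamma shape $\nu$, take $\omega(s)=(1-\mathrm is)^{-\nu}$. If $\sigma$ is constant, (vii) is automatic, as it is for a bounded vector $U$ with additive multivariate Laplace error. Because (iv) does not involve $\omega$, the analyst need not know which of these mechanisms applies.

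## 4. Estimation and hypothesis testing with one proxy

Formula (4) is stable under perturbation of the observed law. Let $X$ have finitely many levels and $Z$ have $k$ levels, with every cell $(z,x)$ of positive probability. Suppose that the $k$ functions $F(\cdot\mid z,x)$ are linearly independent for each $x$. There is then a finite $\kappa$ such that

$$\|c\|_1\le\kappa\,\sup_y|F(y\mid Z,x)\,c|\qquad\text{for all }c\in\mathbb R^k\text{ and all }x.\tag{5}$$

Let $P$ be the observed law. For any law $P'$ giving positive probability to every cell, let $\Psi_x(y;P')$ be the right side of (4) computed under $P'$. Let $d(P,P')$ be the larger of $\sup_{y,z,x}|F(y\mid z,x)-F'(y\mid z,x)|$ and the total variation distance between the two laws of $(Z,X)$.

**Theorem 4.** *Suppose that $P$ satisfies model (b), (i)–(ii) and (5). If $d(P,P')\le\epsilon<1/\kappa$, then*

$$\sup_{x,y}|\Psi_x(y;P')-F_x(y)|\le L\epsilon,\qquad L=2+(2k+1)(k+1)(2\kappa)^{k+1}.$$

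The law $P'$ need not satisfy the model. We may therefore take it to be the empirical law $P_n$ of $n$ independent observations. The Dvoretzky–Kiefer–Wolfowitz inequality within cells, with Hoeffding's inequality for the cell frequencies, gives a computable $\epsilon_n=O_p(n^{-1/2})$ such that $d(P,P_n)\le\epsilon_n$ with probability at least $1-\alpha$. The estimator $\Psi_x(y;P_n)$ is thus uniformly $n^{1/2}$-consistent, without smoothness assumptions or a bandwidth.

For a confidence band, collect the functions $F_x$ of all models satisfying (b) and (i)–(ii) whose observed law is within $\epsilon_n$ of $P_n$. The coverage is at least $1-\alpha$ for every $n$. When $d(P,P_n)\le\epsilon_n<1/(2\kappa)$, Theorems 1 and 4 place every member within $2L\epsilon_n$ of the truth.

Rejecting when this collection is empty gives a level-$\alpha$ test of the assumptions. They are refutable, because (2) requires the spaces $\mathcal F_x$ to agree after a monotone change of scale. For $k=2$, for instance, $F(\cdot\mid z_1,x)-F(\cdot\mid z_2,x)$ cannot change sign in one arm and keep its sign in another.

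Theorem 4 also bounds the effect of misspecification. Suppose the true functions $F(y\mid u,z,x)$ are uniformly within $\epsilon<1/\kappa$ of those of a model that satisfies the assumptions and has the same law of $(U,Z,X)$. Then the bias of (4) is at most $(L+1)\epsilon$.

## 5. Discussion

Our assumptions and those of Miao et al. (2018) are not nested. They allow arbitrary effect modification and need two proxies. We need one proxy and restrict effect modification, as Theorem 2(B) shows we must. Rank similarity can be refuted by the data but cannot be verified. Observed covariates can be handled by conditioning throughout, and they may modify the effect freely.

A related result holds on the mean scale, for outcomes of any type and a proxy $W$ that may affect $Y$ but satisfies $W\perp\!\!\!\perp X\mid U$. Suppose that $P(W\mid U)$ is an invertible $k\times k$ matrix and $E(Y\mid u,w,x)=\beta(x)+g(u,w)$. Let $X$ have more than $k$ levels, with any $k$ of the vectors $P(W\mid x)$ linearly independent. The vector with entries $E\{Y1(W=w)\mid x\}$ then equals $\{\beta(x)I+D\}P(W\mid x)$ for a matrix $D$ free of $x$.

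If $(\tilde\beta,\tilde D)$ is another solution, each $P(W\mid x)$ is an eigenvector of $D-\tilde D$ with eigenvalue $\tilde\beta(x)-\beta(x)$. Any $k+1$ of these vectors satisfy a linear relation that is unique up to scale and has no zero coefficient. Applying $D-\tilde D$ to it shows that the eigenvalues agree. Hence $\beta(x)-\beta(x')$ is identified with the number of treatment levels that Miao et al. (2018) require for their test.

Several questions remain open. We have not studied efficiency, and the constant in Theorem 4 is large when the proxy is weak or $k$ is large. Theorem 3 gives no rate of estimation. Proposition 1 covers neither supersmooth errors nor vectors of independent Laplace errors.

## Appendix

### Proof of Theorem 2

*Part (A).* We use a dimension count of the kind found in Sauer et al. (1991). Let $\theta$ be the vector of polynomial coefficients and let $H_u$ be the perturbed $F(\cdot\mid u,0)$, so that $F(\cdot\mid u,1)=H_u\circ T_u^{-1}$. Put $N=4k+1$. By interpolation, varying $p_u$ moves the values of $H_u$ at any $2N$ distinct points of $(0,1)$ freely.

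At $k$ fixed distinct points, the determinants of $\{H_u(y_m)\}$ and $\{H_u\circ T_u^{-1}(y_m)\}$ are therefore nonzero polynomials in $\theta$. For almost every $\theta$ both families are linearly independent. Then (iii) holds, and $H_u\mapsto H_u\circ T_u^{-1}$ defines a linear bijection $\Phi:\mathcal F_0\to\mathcal F_1$.

Consider a competing model. By (b) and (ii), its stratum distributions in arm $x$ also span $\mathcal F_x$. Take two of its strata that share a map $\tilde T$ and have distinct control distributions $\tilde H_1$ and $\tilde H_2$. There are vectors $c_u,d_u\in\mathbb R^2$ such that, for all $y$,

$$\{\tilde H_1(y),\tilde H_2(y)\}^{\mathrm T}=\sum_u c_uH_u(y)=\sum_u d_uH_u\{T_u^{-1}\tilde T(y)\}.\tag{A1}$$

Distinct distribution functions are linearly independent in pairs, so the $c_u$ span $\mathbb R^2$.

We claim that, outside a null set of $\theta$ that does not depend on the competitor, $c_j\neq0$ implies $\tilde T=T_j$. Suppose instead that $c_j\ne0$ and $\tilde T\neq T_j$. Choose $l$ with $c_l$ linearly independent of $c_j$, and write $S_u=T_u^{-1}\circ\tilde T$. By continuity there is an open interval $J\subset(0,1)$ with $S_j(J)\cap J=\emptyset$. After shrinking $J$, either $\tilde T=T_l$ on $J$ or $S_l(J)\cap J=\emptyset$. Take distinct rationals $y_1,\dots,y_N\in J$, set $y_m'=\tilde T(y_m)$, and evaluate the second equality of (A1) at these points.

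In the first case, the $y_m'=T_l(y_m)$ are fixed numbers. A coordinate in which $c_j$ is nonzero gives $N$ equations in $2k$ unknown coefficients. The $2N$ points $y_m$ and $T_j^{-1}(y'_m)$ are distinct. Varying $p_j$ therefore shows that the derivative of the equations with respect to $\theta$ is surjective, on the open set where the coefficient of $H_j(y_m)$ is nonzero.

In the second case, there are $2N$ equations in the $4k+N$ unknowns $(c_u,d_u,y_m')$. The unknowns lie in the open set where $c_j$ and $c_l$ are independent and, for each of $u=j$ and $u=l$, the $2N$ points $y_m$ and $T_u^{-1}(y_m')$ are distinct points of $(0,1)$. Varying $p_j$ and $p_l$ shows that the derivative with respect to $\theta$ is again surjective.

In both cases the equations are continuously differentiable and outnumber the unknowns. By the implicit function theorem, their joint solutions in $\theta$ and the unknowns form a $C^1$ manifold of dimension less than $\dim\theta$. Its projection onto $\theta$ is null. There are countably many choices of $j$, $l$, the coordinate and the $y_m$, so the claim follows.

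By the claim and (A1), $\tilde H_1\circ\tilde T^{-1}=\Phi\tilde H_1$. By (iii) this applies to every stratum of the competitor. Both models therefore have

$$F_1=\mathrm{pr}(X=1)\,F(\cdot\mid X=1)+\mathrm{pr}(X=0)\,\Phi F(\cdot\mid X=0),$$

and the corresponding formula for $F_0$ with $\Phi^{-1}$.

*Part (B).* Replace $F(\cdot\mid j,1)$ by $(1+\epsilon)F(\cdot\mid j,1)-\epsilon F(\cdot\mid l,1)$, which has a continuous positive density for small $\epsilon>0$. For each $z$, move the fraction $\epsilon/(1+\epsilon)$ of $\mathrm{pr}(U=j,Z=z,X=1)$ to category $l$. The observed law, condition (ii) and the maps $T_u$ for $u\ne j$ are preserved. However, $F_1$ changes by

$$\epsilon\,\mathrm{pr}(U=j,X=0)\{F(\cdot\mid j,1)-F(\cdot\mid l,1)\},$$

which is nonzero because (ii) gives $\mathrm{pr}(U=j,X=0)>0$. ∎

### Proof of Theorem 3

We use the analytic Fredholm theorem (Reed & Simon, 1980, Theorem VI.14). It states that if $K(\lambda)$ is an analytic family of compact operators on a connected open set $\mathcal D\subset\mathbb C$, and $I+K(\lambda)$ is invertible for some $\lambda$, then it is invertible outside a set with no limit point in $\mathcal D$.

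Put

$$\Lambda_x(t)=B_xC(t\mid\cdot),\qquad m_x(t)=\int\Lambda_x(t)\,d\mu=E\{C(t\mid U)\mid x\}.$$

For bounded $g\ge0$, (iv) shows that $B_xg$ vanishes for all $x$ or for none. Hence $E\{g(U)\mid x\}=0$ if and only if $E\{g(U)\}=0$. Apply this to the increments and jumps of $C(t\mid\cdot)$. By (1), $m_x$ is an increasing homeomorphism of $[0,1]$.

Mark a second model with tildes. By (b) and (i),

$$\Lambda_x\{F_x(y)\}=F(y\mid\cdot\,,x)f(\cdot\mid x)=\tilde\Lambda_x\{\tilde F_x(y)\}.$$

Integration gives $F_x=s_x\circ\tilde F_x$, where $s_x=m_x^{-1}\circ\tilde m_x$. Since $\tilde F_x$ takes every value in $(0,1)$, we also have $\tilde\Lambda_x=\Lambda_x\circ s_x$ there.

Fix $x$ and $x'$, with operators $R=\rho+K$ and $\tilde R=\tilde\rho+\tilde K$ from (iv), and let $S=s_{x'}\circ s_x^{-1}$. For $0<t<1$,

$$\tilde R\Lambda_x(t)=\tilde\Lambda_{x'}\{s_x^{-1}(t)\}=\Lambda_{x'}\{S(t)\}=R\Lambda_x\{S(t)\}.\tag{A2}$$

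Suppose that $S(t_0)\neq t_0$. As $S$ is an increasing homeomorphism, the iterates $t_n=S^n(t_0)$, $n\in\mathbb Z$, form a strictly monotone sequence in $(0,1)$. Define

$$v_n=\pm\{\Lambda_x(t_{n+1})-\Lambda_x(t_n)\},$$

with one sign for all $n$, chosen so that $v_n\ge0$. Then $\int v_n\,d\mu>0$ and $\sum_nv_n\le f(\cdot\mid x)$. By (A2), $\tilde Rv_n=Rv_{n+1}$.

For $|\lambda|=1$, the series $w_\lambda=\sum_n\lambda^{-n}v_n$ converges in $L^1(\mu)$ and $L^2(\mu)$, by dominated convergence. It satisfies

$$(\tilde R-\lambda R)\,w_\lambda=0 .$$

The integral $\int w_\lambda\,d\mu$ is continuous in $\lambda$ and positive at $\lambda=1$. Hence $\tilde R-\lambda R$ fails to be injective on an arc of the unit circle.

On the other hand, $\tilde\rho/\rho$ takes values in a compact interval $J\subset(0,\infty)$. On the connected set $\mathcal D=\mathbb C\setminus J$, multiplication by $\tilde\rho-\lambda\rho$ has a bounded inverse that is analytic in $\lambda$, and

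$$\tilde R-\lambda R=(\tilde\rho-\lambda\rho)\{I+(\tilde\rho-\lambda\rho)^{-1}(\tilde K-\lambda K)\}.$$

This operator is invertible at $\lambda=0$. By the analytic Fredholm theorem, the points where it is not invertible have no limit point in $\mathcal D$. The nonreal points of the arc contradict this.

Thus $S$ is the identity, and $s_x=s$ does not depend on $x$. Consequently $F_X(Y)=s\{\tilde F_X(Y)\}$. Both $F_X(Y)$ and $\tilde F_X(Y)$ are uniform by (1), so $s$ is the identity and $F_x=\tilde F_x$. ∎

### Sufficient conditions for (iv)

Let $U$ and $Z$ take values in $\mathbb R^d$, and let $\mu$ be Lebesgue measure. Suppose that $U$ has a square-integrable density $f(u)$ that vanishes outside a closed set $\mathcal U$, and that $f(u\mid x)=\pi_x(u)f(u)$. Suppose also that, for $u\in\mathcal U$,

$$\pi_x(u)\,E[\exp\{\mathrm is^{\mathrm T}(Z-u)\}\mid u,x]=\omega(s)\{a_x(u)+b_x(s,u)\},$$

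where the following conditions hold for every $x$:

(v) $\omega$ is bounded, continuous and nowhere zero, $|\omega(s)/\omega(s+t)|\le M(1+|t|)^M$ for some $M$, and $\omega(s)/\omega(s+t)\to1$ as $|s|\to\infty$ for each $t$;

(vi) $a_x$ is positive on $\mathbb R^d$ and equals a positive constant plus a Schwartz function, while $b_x$ is continuous, the functions $b_x(s,\cdot)$ form a bounded subset of the Schwartz space, and $b_x(s,u)\to0$ as $|s|\to\infty$ for each $u$;

(vii) no nonzero $g\in L^2(\mathcal U)$ satisfies $\int\mathrm{pr}(Z\in E\mid u,x)\,\pi_x(u)g(u)\,du=0$ for all bounded Borel sets $E$.

If $\mathcal U$ is bounded, only the behaviour near $\mathcal U$ matters in (vi), because the functions can be cut off elsewhere.

**Proposition 1.** *Conditions (v)–(vii) imply (iv).*

*Proof.* Write $\hat g(s)=\int\exp(\mathrm is^{\mathrm T}u)g(u)\,du$, and let $\Omega$ multiply $\hat g$ by $\omega$. Both $\Omega$ and $\Omega^*$ are bounded and injective on $L^2(\mathbb R^d)$.

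For a kernel $\gamma$, let $[\gamma]$ be the operator $\hat g\mapsto\int\gamma(s,t)\hat g(s+t)\,dt$. By Minkowski's inequality its norm is at most $\int\sup_s|\gamma(s,t)|\,dt$. Suppose that $\sup_s|\gamma(s,t)|$ is bounded and decays faster than every power of $|t|$, and that $\gamma(s,t)\to0$ as $|s|\to\infty$. Then $[\gamma]$ is compact: its truncation to $|s|\le n$ is Hilbert–Schmidt, and the norm of the remainder tends to zero by dominated convergence.

By Fourier inversion, write

$$a_x(u)=\text{constant}+\int\alpha(t)e^{\mathrm it^{\mathrm T}u}dt,\qquad b_x(s,u)=\int\beta(s,t)e^{\mathrm it^{\mathrm T}u}dt,$$

and put

$$\gamma(s,t)=\{\alpha(t)+\beta(s,t)\}\,\omega(s)/\omega(s+t)-\alpha(t).$$

By (v)–(vi), both $[\beta]$ and $[\gamma]$ are compact. As $a_x$ is bounded away from zero, $Q_x'=a_x+[\beta]$ and $Q_x=a_x+[\gamma]$ are Fredholm operators of index zero. Direct substitution gives $\Omega Q_x'=Q_x\Omega$. Call this operator $A_x$.

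For integrable $g\in L^2(\mathcal U)$, comparison of Fourier transforms shows that $A_xg$ is the density of the measure in (vii). Monotone convergence extends this to all of $L^2(\mathcal U)$. Hence $A_x$ is injective on $L^2(\mathcal U)$, and $B_xg=A_x(gf)$ for bounded $g$. In particular, $f(\cdot\mid x)$ is square-integrable.

The identity $\Omega Q_x'=Q_x\Omega$ and its adjoint give $\Omega\ker Q_x'\subset\ker Q_x$ and $\Omega^*\ker Q_x^*\subset\ker Q_x'^*$. Since both indices are zero,

$$\dim\ker Q_x'\le\dim\ker Q_x=\dim\ker Q_x^*\le\dim\ker Q_x'^*=\dim\ker Q_x'.$$

Therefore $\ker Q_x=\Omega\ker Q_x'$.

Let $\mathcal V$ be the closure of $\Omega L^2(\mathcal U)$, and take $v\in\mathcal V\cap\ker Q_x$. Then $v=\Omega g$ with $Q_x'g=0$, and $\Omega g_n\to\Omega g$ for some $g_n\in L^2(\mathcal U)$. By (v), $1/\omega$ grows at most polynomially, so $g_n\to g$ as tempered distributions. Thus $g\in L^2(\mathcal U)$ and $A_xg=0$, which forces $g=0$. This proves $\mathcal V\cap\ker Q_x=\{0\}$.

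We can therefore choose a bounded operator into the finite-dimensional space $(\mathrm{ran}\,Q_x)^\perp$ that vanishes on $\mathcal V$ and is injective on $\ker Q_x$. Adding it to $Q_x$ gives an injective operator $\bar Q_x$ of index zero, which is thus invertible. It agrees with $Q_x$ on $\mathcal V$, so $B_xg=\bar Q_x\Omega(gf)$. Finally, $R=\bar Q_{x'}\bar Q_x^{-1}$ is invertible, satisfies $RB_x=B_{x'}$, and differs from multiplication by $a_{x'}/a_x$ by a compact operator. ∎

### Proof of Theorem 4

Fix $x$. Let $\mathcal B$ be the unit ball in $\mathbb R^k$ of the norm $N(c)=\sup_y|F(y\mid Z,x)c|$. Define $N'$, $\mathcal B'$ and $G_x'$ from $P'$. With $\eta=\kappa\epsilon<1$, (5) gives $|N'-N|\le\eta N$. Hence $N'$ is a norm, and both balls lie between $\mathcal B/(1+\eta)$ and $\mathcal B/(1-\eta)$.

Uniform draws from the two balls can therefore be coupled to differ with probability at most

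$$1-\{(1-\eta)/(1+\eta)\}^k\le2k\eta.$$

The running suprema in (3) lie in $[0,1]$, and they differ by at most $\eta$ when the draws agree. Thus

$$\sup_{x,y}|G_x'(y)-G_x(y)|\le\delta,\qquad\delta=(2k+1)\kappa\epsilon.\tag{A3}$$

The ball $\mathcal B$ contains the simplex $\{c\ge0:\|c\|_1\le1\}$ and is contained in $\{\|c\|_1\le\kappa\}$. The simplex therefore has probability at least $(2\kappa)^{-k}$. On it, the running supremum equals $F(y\mid Z,x)c$, and each coordinate of $c$ has mean $1/(k+1)$. With $c_0=(k+1)^{-1}(2\kappa)^{-k}$, we obtain, for $y<y'$,

$$G_x(y')-G_x(y)\ge c_0\sum_z\{F(y'\mid z,x)-F(y\mid z,x)\}\ge c_0\,\mathrm{pr}(y<Y\le y'\mid x).$$

Under $P$, the variable $G_X(Y)$ thus falls in any interval of length $2\delta$ with probability at most $2\delta/c_0$.

By (A3), the event $\{G_X'(Y)\le G_x'(y)\}$ lies between the two events $\{G_X(Y)\le G_x(y)\pm2\delta\}$. Within each arm these are half-lines in $Y$, so their probabilities under $P$ and $P'$ differ by at most $2\epsilon$. By (4), their probabilities under $P$ are within $2\delta/c_0$ of $F_x(y)$. The total error is at most $2\epsilon+2\delta/c_0=L\epsilon$. ∎
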